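\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,esint}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Green's functions for periodic Stokes systems]{A short proof of the asymptotic expansions of Green's functions for periodic Stokes systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gu and Zhuge on the asymptotic expansions of the Green's functions $(G_\e,\Pi_\e)$ of Stokes systems with oscillating periodic coefficients. The only uniform regularity result used is the earlier estimate for solutions without forcing. We subtract from the Green's function a Dirichlet corrector whose slope is frozen at the point of evaluation. The expansions of $\nabla_xG_\e$ and $\Pi_\e$ then reduce to a single absolutely convergent integral. The argument also removes one logarithm from the error, expands the pressure itself rather than its differences, and includes dimension two.
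\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}

Our aim is to give a short proof of the pointwise expansions, due to S.~Gu and J.~Zhuge \cite{GZ}, of the Green's functions of Stokes systems whose coefficients oscillate on a small scale $\e>0$. The setting is the Dirichlet problem
\begin{equation}\label{stokes}
\left\{
\begin{aligned}
\cL_\e u_\e+\nabla p_\e&=F &&\text{in }\Omega,\\
\dv u_\e&=g &&\text{in }\Omega,\\
u_\e&=0 &&\text{on }\partial\Omega,
\end{aligned}
\right.
\end{equation}
in a bounded domain $\Omega\subset\R^d$, $d\ge2$, where $g$ and $p_\e$ have mean zero. Here
\[
(\cL_\e u)^\alpha=-\partial_i\big(a_{ij}^{\alpha\beta}(x/\e)\,\partial_ju^\beta\big),
\]
and repeated indices are summed from $1$ to $d$. Three hypotheses on the real tensor $A=(a_{ij}^{\alpha\beta})$ are in force throughout.
\begin{itemize}
\item Ellipticity: for some $\mu>0$ and all $y\in\R^d$, $\xi\in\R^{d\times d}$,
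\begin{equation}\label{ell}
\mu|\xi|^2\le a_{ij}^{\alpha\beta}(y)\xi_i^\alpha\xi_j^\beta\le\mu^{-1}|\xi|^2 .
\end{equation}
\item Periodicity:
\begin{equation}\label{per}
A(y+z)=A(y)\qquad(y\in\R^d,\ z\in\mathbb Z^d).
\end{equation}
\item Smoothness: for some $\lambda\in(0,1]$ and $\kappa\ge0$,
\begin{equation}\label{hol}
|A(x)-A(y)|\le\kappa|x-y|^\lambda\qquad(x,y\in\R^d).
\end{equation}
\end{itemize}
The value $\e=0$ refers to the homogenized operator $\cL_0=-\dv(\widehat A\nabla)$. The tensor $\widehat A$ and the periodic correctors $(\chi,\pi)$ are recalled in Section 2.

The qualitative theory of \eqref{stokes} goes back to \cite{BLP}. For elliptic systems, M.~Avellaneda and F.~Lin proved uniform Lipschitz estimates in \cite{AL87} and expanded the fundamental solution in \cite{AL91}. Green's functions in bounded domains were expanded by C.~Kenig, F.~Lin and Z.~Shen \cite{KLS}; see \cite{BJL} for coefficients with defects and \cite{Wang} for recent work on parabolic systems. For Stokes systems, convergence rates appear in \cite{Gu}. Uniform bounds for the velocity gradient and the pressure were obtained in the interior by Gu and Shen \cite{GS}, and at the boundary by Gu and Xu \cite{GX}. Building on these works, Gu and Zhuge \cite{GZ} found the Stokes analogue of the expansions in \cite{KLS}, together with an expansion of the pressure. Theirs is the only earlier proof known to us.

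To state the result, we need the Green's functions and the Dirichlet correctors. Let $e^\beta$ be the $\beta$th coordinate vector, and let $L^q_0(\Omega)$ consist of the functions in $L^q(\Omega)$ with mean zero.

\begin{definition}
Let $1<q<d/(d-1)$, so that $\delta_y\in W^{-1,q}(\Omega)$ for $y\in\Omega$. For $\e\ge0$, the Green's functions $(G_\e^\beta(\cdot,y),\Pi_\e^\beta(\cdot,y))\in W^{1,q}_0(\Omega;\R^d)\times L^q_0(\Omega)$ are the solution of \eqref{stokes} with $F=\delta_ye^\beta$ and $g=0$.
\end{definition}

Existence and uniqueness follow from Theorem \ref{solv} below. The Green's functions of \cite{CL}, which are the ones used in \cite{GZ}, lie in the same spaces and therefore coincide with these. With $P_j^\gamma(x)=x_je^\gamma$, the Dirichlet correctors $(\Phi_{\e,j}^\gamma,\Lambda_{\e,j}^\gamma)\in H^1\times L^2$ solve
\begin{equation}\label{dircor}
\cL_\e\Phi_{\e,j}^\gamma+\nabla\Lambda_{\e,j}^\gamma=0,\quad \dv\Phi_{\e,j}^\gamma=\dv P_j^\gamma\quad\text{in }\Omega,\qquad \Phi_{\e,j}^\gamma=P_j^\gamma\quad\text{on }\partial\Omega.
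\end{equation}
We write $G_\e^{\alpha\beta}$ for the $\alpha$th component of $G_\e^\beta$, and similarly for $\Phi_\e$ and $\chi$.

\begin{theorem}\label{main}
Assume \eqref{ell}--\eqref{hol}. Let $\e>0$, and let $x\ne y$ be points of $\Omega$.
\begin{enumerate}
\item[(i)] If $\Omega$ is of class $C^{1,1}$, then
\begin{equation}\label{mainG}
|G_\e(x,y)-G_0(x,y)|\le\frac{C\e}{|x-y|^{d-1}}.
\end{equation}
\item[(ii)] If $\Omega$ is of class $C^{2,\eta}$ with $\eta\in(0,1)$, then
\begin{align}
\big|\partial_{x_i}G_\e^{\alpha\beta}(x,y)-\partial_i\Phi_{\e,j}^{\alpha\gamma}(x)\,\partial_{x_j}G_0^{\gamma\beta}(x,y)\big|&\le\frac{C\e\ln(2+|x-y|/\e)}{|x-y|^d},\label{mainDG}\\
\big|\Pi_\e^\beta(x,y)-\Pi_0^\beta(x,y)-\Lambda_{\e,j}^\gamma(x)\,\partial_{x_j}G_0^{\gamma\beta}(x,y)\big|&\le\frac{C\e\ln(2+|x-y|/\e)}{|x-y|^d}.\label{mainPi}
\end{align}
The additive constant in $\Lambda_\e$ may be fixed either by $\int_\Omega\Lambda_\e=0$, or by $\Lambda_\e(x_0)=\pi(x_0/\e)$ at a given point $x_0\in\Omega$.
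\end{enumerate}
The constant $C$ depends only on $d$, $A$, $\Omega$ and, for the second normalization, a lower bound for $\dist(x_0,\partial\Omega)$.
\end{theorem}

This contains the main theorem of \cite{GZ}, which is Theorem 1.2 there. That theorem assumes $d\ge3$, and gives \eqref{mainG} as it stands and \eqref{mainDG} with the logarithm squared. If $R(x,y)$ denotes the expression estimated in \eqref{mainPi}, its assertion about the pressure is
\begin{equation}\label{diff}
|R(x,y)-R(z,y)|\le\frac{C\e\ln^2(2+|x-y|/\e)}{|x-y|^d}+\frac{C\e\ln^2(2+|z-y|/\e)}{|z-y|^d}.
\end{equation}
The second normalization is used there, with $\dist(x_0,\partial\Omega)$ bounded below in terms of $\Omega$.\footnote{The theorem in \cite{GZ} prints the vector $\chi_j^\gamma(x_0/\e)$ in this normalization. The lemma to which it refers has the intended scalar $\pi_j^\gamma(x_0/\e)$.} Estimate \eqref{diff} follows from \eqref{mainPi} by the triangle inequality. We do not know whether the remaining logarithm is necessary.

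Let us explain where the simplification comes from. The proof of (ii) in \cite{GZ} uses the corrector term $(\Phi_\e-P)\nabla G_0$. Its residual contains a body force, as well as oscillating terms that do not vanish at the point of evaluation. To control them, that paper develops a sharper form of the estimate of \cite{GX}, a Miranda--Agmon maximum principle, boundary layer bounds for $(\Phi_\e,\Lambda_\e)$, and ``adjustable'' Lipschitz estimates for both the Stokes system and the divergence equation. None of these is used here.

Instead we fix $x$ and $y$, regard $M=\nabla_xG_0(x,y)$ as a constant, and compare
\[
v_\e=G_\e(\cdot,y)-\Phi_\e M\qquad\text{with}\qquad v_0=G_0(\cdot,y)-PM .
\]
These functions have the same force, divergence and boundary values. The quantity in \eqref{mainDG} is $\nabla v_\e(x)$, while $\nabla v_0(x)=0$. We expand $v_\e$ about $v_0$ with the \emph{periodic} corrector, switched off within distance $\e$ of $\partial\Omega$, of $y$, and of $x$. The residual $h$ is in divergence form and vanishes at $x$. The errors in the gradient and in the pressure are then both bounded by the convergent integral $\int|h(z)|\,|x-z|^{-d}dz$, which one dyadic sum estimates. In particular, part (ii) no longer depends on part (i).

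Several ingredients are borrowed. Cutting off the corrector at the boundary is classical \cite{JKO}. A flux corrector for the full stress, pressure included, is used for suspensions in \cite{DG}. The passage from Lipschitz estimates to kernel bounds follows \cite{AL91}; for Stokes systems compare \cite[Section 4]{GZ} and \cite{CD}. The duality argument for (i) is that of \cite{KLS}, also used in \cite{GZ}. Subtracting a corrected affine function is the basic step of \cite{AL87}, and an expansion of the whole-space Green's function frozen at the points of evaluation is used in \cite{CJOX}. What we add is the observation that freezing the slope of the Dirichlet corrector makes the classical cut-off expansion accurate enough for Theorem \ref{main}, up to the boundary.

Section 2 collects classical facts and computes the residual. Section 3 recalls the estimate of \cite{GS,GX}, and Section 4 turns it into kernel bounds. Parts (i) and (ii) of Theorem \ref{main} are proved in Sections 5 and 6.

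\section{Preliminaries}

From now on $\Omega$ is at least $C^{1,1}$. We write
\[
D_r(x)=\Omega\cap B_r(x),\qquad \delta(x)=\dist(x,\partial\Omega),\qquad \varphi^\e(x)=\varphi(x/\e).
\]
Constants $C$ depend only on $d$, $A$, $\Omega$ and the exponents involved. A star marks objects associated with the adjoint tensor $A^*$, which also satisfies \eqref{ell}--\eqref{hol}. The tensor $\widehat A$ is elliptic, and $\widehat{A^*}=(\widehat A)^*$; see \cite[Section 2]{GS}.

\begin{theorem}[{\cite{CL,DK}, \cite[Theorem 2.1]{GS}}]\label{solv}
Let $\e\ge0$ and $1<q<\infty$. For $F\in W^{-1,q}(\Omega;\R^d)$ and $g\in L^q_0(\Omega)$, problem \eqref{stokes} has a unique solution in $W^{1,q}_0\times L^q_0$, and the solution operator is bounded. For $q=2$ its norm is bounded independently of $\e$.
\end{theorem}

For a pair $h=(f,g)\in L^q(\Omega;\R^{d\times d}\times\R)$, let $(w,\tau)\in W^{1,q}_0\times L^q_0$ solve
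\[
\cL_\e w+\nabla\tau=\dv f,\qquad \dv w=g-\fint_\Omega g,
\]
and put
\[
T_\e h=(\nabla w,\tau).
\]
We call $w$ the \emph{velocity generated by} $h$. By uniqueness, it does not depend on $q$. Theorem \ref{solv} gives the energy estimate
\begin{equation}\label{energy}
\norm{T_\e h}_{L^2(\Omega)}\le C\norm h_{L^2(\Omega)}.
\end{equation}
Suppose that $(u,p)$ solves \eqref{stokes} with data $(F,g)$, and that $(u^*,p^*)$ solves the adjoint problem with data $(F^*,g^*)$ and the conjugate exponent. Testing each system with the other velocity gives
\begin{equation}\label{recip}
\langle F,u^*\rangle+\int_\Omega p\,g^*=\langle F^*,u\rangle+\int_\Omega p^*g .
\end{equation}
In particular, the operator $T_\e^*$ associated with $A^*$ is the adjoint of $T_\e$:
\begin{equation}\label{adj}
\int_\Omega T_\e h\cdot h^*=\int_\Omega h\cdot T_\e^*h^* .
\end{equation}

By interior Schauder theory \cite{GM}, a weak solution with zero force and constant divergence has locally H\"older continuous $\nabla u$ and $p$. For constant coefficients we also need the classical second-derivative estimates.

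\begin{theorem}[\cite{ADN,GM}]\label{const}
Let $x\in\Omega$, $0<r\le\diam\Omega$ and $D_r=D_r(x)$. Let $(u,p)\in H^1(D_{2r})\times L^2(D_{2r})$ satisfy $\cL_0u+\nabla p=F$ and $\dv u=0$ in $D_{2r}$, with $F$ bounded and $u=0$ on $\partial\Omega\cap B_{2r}(x)$. Then, for $1<q<\infty$,
\begin{equation}\label{W2q}
\norm{\nabla^2u}_{L^q(D_r)}\le C\norm F_{L^q(D_{2r})}+Cr^{-1}\norm{(\nabla u,p)}_{L^q(D_{2r})}.
\end{equation}
If $\Omega$ is $C^{2,\eta}$ and $F=0$, then
\begin{equation}\label{C2}
[\nabla u]_{C^{0,1}(D_r)}\le Cr^{-1}\norm{(\nabla u,p)}_{L^\infty(D_{2r})}.
\end{equation}
\end{theorem}

A $C^{1,1}$ boundary suffices for \eqref{W2q} for the usual reason. Flattening produces Lipschitz coefficients, the $W^{1,q}$ estimate applies to tangential difference quotients, and the system supplies the remaining derivatives. Taking $r=\diam\Omega$ and using Theorem \ref{solv}, we see that the solution of \eqref{stokes} with $\e=0$ and $g=0$ satisfies
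\begin{equation}\label{W2qglobal}
\norm{\nabla^2u_0}_{L^q(\Omega)}\le C\norm F_{L^q(\Omega)}.
\end{equation}

The correctors $(\chi_j^\beta,\pi_j^\beta)$ are the periodic, mean-zero solutions of
\[
\cL_1(\chi_j^\beta+P_j^\beta)+\nabla\pi_j^\beta=0,\qquad\dv\chi_j^\beta=0\qquad\text{in }\R^d.
\]
The functions $\nabla\chi$ and $\pi$ are H\"older continuous, and $\widehat a_{ij}^{\alpha\beta}$ is the mean of $a_{ij}^{\alpha\beta}+a_{ik}^{\alpha\gamma}\partial_k\chi_j^{\gamma\beta}$. Therefore
\[
b_{ij}^{\alpha\beta}=a_{ij}^{\alpha\beta}+a_{ik}^{\alpha\gamma}\partial_k\chi_j^{\gamma\beta}-\delta_{i\alpha}\pi_j^\beta-\widehat a_{ij}^{\alpha\beta}
\]
has mean zero, and the cell problem says that $\partial_ib_{ij}^{\alpha\beta}=0$. With $\Delta^{-1}$ taken on the torus, set
\[
\phi_{kij}^{\alpha\beta}=\Delta^{-1}\big(\partial_kb_{ij}^{\alpha\beta}-\partial_ib_{kj}^{\alpha\beta}\big),\qquad \psi_j^\beta=\nabla\Delta^{-1}\pi_j^\beta.
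\]
These are periodic $C^1$ functions, and
\begin{equation}\label{flux}
b_{ij}^{\alpha\beta}=\partial_k\phi_{kij}^{\alpha\beta},\qquad\phi_{kij}^{\alpha\beta}=-\phi_{ikj}^{\alpha\beta},\qquad\pi_j^\beta=\dv\psi_j^\beta .
\end{equation}

We now describe the cut-off. Let $\Sigma$ be the union of $\partial\Omega$ and at most two points of $\Omega$, and define
\[
S=\{z\in\Omega:\dist(z,\Sigma)<2\e\},\qquad\theta=\min\big\{1,\,(\e^{-1}\dist(\cdot,\Sigma)-1)_+\big\}.
\]
For $t\ge\e$, the part of $\Sigma$ in a ball of radius $3t$ is covered by $C(t/\e)^{d-1}$ balls of radius $\e$. Hence, for all $x\in\Omega$ and $t>0$,
\begin{equation}\label{layer}
|S\cap B_t(x)|\le Ct^{d-1}\min\{t,\e\},\qquad\int_{S\setminus B_t(x)}\frac{dz}{|x-z|^d}\le\frac{C\e}t .
\end{equation}
The second bound follows from the first by summing over dyadic annuli.

\begin{lemma}\label{residual}
Let $1<q<\infty$. Suppose that $(v_\e,p_\e)$ and $(v_0,p_0)$ belong to $W^{1,q}(\Omega;\R^d)\times L^q_0(\Omega)$, that $\nabla^2v_0\in L^q_{\rm loc}(\Omega\setminus\Sigma)$, and that
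\[
\cL_\e v_\e+\nabla p_\e=\cL_0v_0+\nabla p_0,\qquad\dv v_\e=\dv v_0,\qquad v_\e-v_0\in W^{1,q}_0 .
\]
Put $\zeta_j^\beta=\theta\,\partial_jv_0^\beta$ and
\[
w=v_\e-v_0-\e(\chi_j^\beta)^\e\zeta_j^\beta,\qquad\tau=p_\e-p_0-(\pi_j^\beta)^\e\zeta_j^\beta .
\]
Then $w\in W^{1,q}_0$ and $(\nabla w,\tau-\fint_\Omega\tau)=T_\e h$ for some $h\in L^q$. Moreover,
\[
|h|\le CH\quad\text{and}\quad\Big|\fint_\Omega\tau\Big|\le C\int_\Omega H,
\]
where
\[
H=|\nabla v_0|\,\one_S+\e|\nabla^2v_0|\,\one_{\{\dist(\cdot,\Sigma)>\e\}}.
\]
\end{lemma}

\begin{proof}
The function $\zeta$ lies in $W^{1,q}$ and has compact support in $\Omega$, so $w\in W^{1,q}_0$. The definition of $\theta$ gives
\begin{equation}\label{zeta}
|\nabla v_0-\zeta|+\e|\nabla\zeta|\le CH .
\end{equation}
Consider the stresses $\sigma_\e(u,p)=A^\e\nabla u-pI$ and $\sigma_0(u,p)=\widehat A\nabla u-pI$. With all periodic functions evaluated at $x/\e$, the product rule gives
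\begin{multline*}
\big[\sigma_\e(v_\e,p_\e)-\sigma_0(v_0,p_0)-\sigma_\e(w,\tau)\big]_i^\alpha\\
=(a_{ij}^{\alpha\beta}-\widehat a_{ij}^{\alpha\beta})(\partial_jv_0^\beta-\zeta_j^\beta)+b_{ij}^{\alpha\beta}\zeta_j^\beta+\e\,a_{ik}^{\alpha\gamma}\chi_j^{\gamma\beta}\partial_k\zeta_j^\beta .
\end{multline*}
Apply $\partial_i$. The first two stresses have the same divergence by hypothesis. By \eqref{flux},
\[
b_{ij}^{\alpha\beta}\zeta_j^\beta=\partial_k\big(\e\phi_{kij}^{\alpha\beta}\zeta_j^\beta\big)-\e\phi_{kij}^{\alpha\beta}\partial_k\zeta_j^\beta,
\]
and $\partial_i$ annihilates the first term on the right because $\phi$ is skew in $k,i$. Using also $\dv\chi_j^\beta=0$, we obtain $\cL_\e w+\nabla\tau=\dv f$ and $\dv w=g$, where
\begin{align*}
f_i^\alpha&=(a_{ij}^{\alpha\beta}-\widehat a_{ij}^{\alpha\beta})(\partial_jv_0^\beta-\zeta_j^\beta)+\e\big(a_{ik}^{\alpha\gamma}\chi_j^{\gamma\beta}-\phi_{kij}^{\alpha\beta}\big)\partial_k\zeta_j^\beta,\\
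g&=-\e\chi_j^{\alpha\beta}\partial_\alpha\zeta_j^\beta .
\end{align*}
Take $h=(f,g)$. Finally, $\int_\Omega\tau=\e\int_\Omega(\psi_j^\beta)^\e\cdot\nabla\zeta_j^\beta$ by \eqref{flux}. Both bounds now follow from \eqref{zeta}.
\end{proof}

\section{Uniform Regularity}

Let $\e\ge0$, $x\in\Omega$ and $0<r\le\diam\Omega$. We call $(u,p)\in H^1(D_r(x))\times L^2(D_r(x))$ a \emph{homogeneous solution in $D_r(x)$} if $\cL_\e u+\nabla p=0$ there, $\dv u$ is constant, and $u=0$ on $\partial\Omega\cap B_r(x)$. The next theorem is our only input from the regularity theory of homogenization. It predates \cite{GZ}, and it contains no comparison between $\cL_\e$ and $\cL_0$.

\begin{theorem}[{\cite[Corollary 1.2]{GS}, \cite[Theorem 1.2]{GX}}]\label{lip}
Let $(u,p)$ be a homogeneous solution in $D_r(x)$, and put $N=r^{-1}(\fint_{D_r(x)}|u|^2)^{1/2}+|\dv u|$. Then
\[
|\nabla u(x)|\le CN,\qquad|p(x)|\le CN+C\fint_{D_r(x)}|p| .
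\]
\end{theorem}

This is the rescaled pointwise form of the two cited results. When $\delta(x)\ge cr$, it is the interior estimate of \cite{GS} combined with Caccioppoli's inequality. Otherwise \cite{GX} bounds the averages of $|\nabla u|^2$ and of $p$ on a boundary neighborhood of size comparable to $\delta(x)$ that contains $B_{\delta(x)}(x)$. One then applies \cite{GS} in this ball, and compares the two pressure averages by $\norm{p-\fint p}_{L^2}\le C\norm{\nabla p}_{H^{-1}}\le C\norm{\nabla u}_{L^2}$. The case $\e=0$ is that of the constant tensor $\widehat A$.

We use the theorem through two mean value inequalities.

\begin{lemma}
Every homogeneous solution in $D_r(x)$ satisfies
\begin{align}
|\nabla u(x)|+|p(x)|&\le C\Big(\fint_{D_r(x)}|\nabla u|^2+|p|^2\Big)^{1/2},\label{mv1}\\
|u(x)|&\le C\fint_{D_r(x)}|u| .\label{mv2}
\end{align}
\end{lemma}

\begin{proof}
Extend $u$ by zero to $B_r(x)$. If $\delta(x)<r/2$, the extension vanishes on a fixed portion of the ball, so \eqref{mv1} follows from Theorem \ref{lip} and Poincar\'e's inequality. If $\delta(x)\ge r/2$, argue in the same way with $u-\fint_{B_{r/2}(x)}u$ on $B_{r/2}(x)$.

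Testing the constant $\dv u$ against a bump function on a ball of radius $cr$ inside $D_r(x)$ gives $|\dv u|\le Cr^{-1}\fint_{D_r(x)}|u|$. Theorem \ref{lip} therefore bounds $r|\nabla u|$ on $B_{r/2}(x)$ by $C(\fint_{D_r(x)}|u|^2)^{1/2}$. This yields \eqref{mv2} with the $L^2$ average on the right.

The exponent is lowered in the standard way. Let $z$ maximize $(r/2-|z-x|)^d|u(z)|$ on $\overline{B_{r/2}(x)}$. We may assume that the maximum is positive. Put $2s=r/2-|z-x|$. Then $|u|\le2^d|u(z)|$ on $B_s(z)$, so the $L^2$ version on $D_s(z)$ gives $|u(z)|^2\le Cs^{-d}|u(z)|\int_{D_r(x)}|u|$. Thus
\[
(r/2)^d|u(x)|\le(2s)^d|u(z)|\le C\int_{D_r(x)}|u| .\qedhere
\]
\end{proof}

\section{Estimates of Green's Functions}

All the kernel bounds that we need come from applying \eqref{mv1} twice, once to the adjoint system. Set
\[
k(x,z)=\frac{\min\{|x-z|,\delta(x)\}}{|x-z|^d}.
\]

\begin{theorem}\label{kernel}
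Let $\e\ge0$, $1<q<\infty$, $h\in L^q$ and $x\in\Omega$. Let $w$ be the velocity generated by $h$.
\begin{enumerate}
\item[(i)] If $h(z)\to0$ as $z\to x$, and $T_\e h$ is continuous at $x$, then
\begin{equation}\label{kerT}
|T_\e h(x)|\le C\int_\Omega\frac{|h(z)|}{|x-z|^d}\,dz .
\end{equation}
\item[(ii)] If $q>d$, then
\begin{equation}\label{kerw}
|w(x)|\le C\int_\Omega k(x,z)|h(z)|\,dz .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Step 1: Data in a small ball. Suppose that $h$ is bounded and vanishes outside $D_\rho(z)$, where $z\in\Omega$. Let $x\in\Omega$ satisfy $s:=|x-z|/3\ge\rho$. If $h^*\in L^2$ vanishes in $D_{2s}(z)$, it generates a homogeneous solution of the adjoint system in $D_s(z')$ for every $z'\in D_s(z)$. By \eqref{mv1} and \eqref{energy},
\[
\norm{T_\e^*h^*}_{L^\infty(D_s(z))}\le Cs^{-d/2}\norm{h^*}_{L^2(\Omega)}.
\]
In view of \eqref{adj}, this gives $\norm{T_\e h}_{L^2(\Omega\setminus D_{2s}(z))}\le Cs^{-d/2}\norm h_{L^1(\Omega)}$. Applying \eqref{mv1} in $D_s(x)$, we find
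\begin{equation}\label{piece}
|T_\e h(x)|\le C|x-z|^{-d}\norm h_{L^1(\Omega)}\qquad\text{whenever }|x-z|\ge3\rho .
\end{equation}
Now let $|x-z|\ge8\rho$, and extend $w$ by zero. Integrating the bound \eqref{piece} for $\nabla w$ along the ray from $x$ that points away from $z$ gives $|w(x)|\le C|x-z|^{1-d}\norm h_{L^1}$. If $\delta(x)\le|x-z|/2$, we may integrate instead along a shortest segment from $x$ to $\partial\Omega$. In either case
\begin{equation}\label{piecew}
|w(x)|\le Ck(x,z)\norm h_{L^1(\Omega)}.
\end{equation}

Step 2: Summation. A bounded $h$ that vanishes near $x$ splits into finitely many pieces with disjoint supports, each vanishing outside a set $D_\rho(z)$ with $\rho=|x-z|/8$. On such a set, $|x-\cdot|$ and $k(x,\cdot)$ are comparable to their values at $z$. Summing \eqref{piece} and \eqref{piecew} proves \eqref{kerT} and \eqref{kerw} for these $h$.

A general $h\in L^q$ is the limit in $L^q$ of its restrictions to the sets $\{|h|\le n\}\setminus B_{1/n}(x)$. By Theorem \ref{solv} and Sobolev embedding, (ii) follows. Truncating only at height $n$ shows that \eqref{kerT} holds at almost every point outside the support of any $h\in L^q$.

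Step 3: Proof of (i). For small $s$, put $h_s=h\one_{B_s(x)}$. We have $|x'-z|\ge|x-z|/2$ when $x'\in B_{s/2}(x)$ and $z\notin B_s(x)$. Using Step 2 for $h-h_s$ and \eqref{energy} for $h_s$, we get
\[
\fint_{B_{s/2}(x)}|T_\e h|\le C\int_\Omega\frac{|h(z)|}{|x-z|^d}\,dz+C\norm{h_s}_{L^\infty}.
\]
Let $s\to0$.
\end{proof}

\begin{corollary}
For $\e\ge0$ and $z\ne y$ in $\Omega$,
\begin{equation}\label{green}
|\nabla_zG_\e(z,y)|+|\Pi_\e(z,y)|\le C|z-y|^{1-d}.
\end{equation}
\end{corollary}

\begin{proof}
Let $h^*$ be bounded, and let $w^*$ be the velocity that it generates for the adjoint system. By \eqref{recip},
\[
\int_\Omega\big(\nabla_zG_\e^\beta(z,y),\Pi_\e^\beta(z,y)\big)\cdot h^*(z)\,dz=-w^{*\beta}(y).
\]
By \eqref{kerw}, the right side is at most $C\int|z-y|^{1-d}|h^*(z)|\,dz$ in absolute value. This proves \eqref{green} for almost every $z$. The Green's functions are therefore homogeneous solutions away from $y$, and the bound holds everywhere by continuity.
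\end{proof}

\section{Asymptotic Expansion of $G_\e$}

\subsection{An $L^\infty$ Estimate}
The following lemma will be applied twice. The set $S$ is the one defined in Section 2.

\begin{lemma}\label{sup}
Let $r>0$ and $|h|\le\one_S+\e\varphi$, where $\norm\varphi_{L^q(\Omega)}\le r^{d/q-1}$ for $q=3/2$ and for $q=2d$. Then the velocity generated by $h$ satisfies $\norm w_{L^\infty(\Omega)}\le C\e$.
\end{lemma}

\begin{proof}
We use \eqref{kerw} and $k(x,z)\le|x-z|^{1-d}$. H\"older's inequality, with exponent $2d$ inside $B_r(x)$ and $3/2$ outside, gives $\int_\Omega k(x,z)\varphi(z)\,dz\le C$. It remains to show that $\int_Sk(x,z)\,dz\le C\e$.

Any ball of radius $2\e$ contributes at most $C\e$ to this integral. We may therefore discard $B_\e(x)$ and the balls about the isolated points of $\Sigma$. Every remaining $z\in S$ has $\delta(z)<2\e$, and hence $|x-z|\ge t:=\max\{\e,\delta(x)/4\}$. By \eqref{layer}, these points contribute at most $C\delta(x)\e/t\le C\e$.
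\end{proof}

\subsection{Proof of Theorem \ref{main} (i)}
Fix $x$, $y$ and $\beta$. Put $r=|x-y|/4$ and $D=D_r(x)$.

Step 1: The estimate on average. Let $F$ vanish outside $D$ and satisfy $|F|\le1$. For $\e\ge0$, let $(u_\e,p_\e)$ solve the adjoint of \eqref{stokes} with force $F$ and $g=0$. By superposition, $u_0=\int_DG_0^*(\cdot,z)F(z)\,dz$. Thus \eqref{green} and \eqref{W2qglobal} give
\[
\norm{\nabla u_0}_{L^\infty(\Omega)}\le Cr,\qquad\norm{\nabla^2u_0}_{L^q(\Omega)}\le Cr^{d/q}\quad(1<q<\infty).
\]
Apply Lemma \ref{residual} for $A^*$ to $u_\e$ and $u_0$, with $\Sigma=\partial\Omega$. The function $h/(Cr)$ satisfies the hypothesis of Lemma \ref{sup}, and the corrector term in $w$ is at most $C\e r$. Hence $\norm{u_\e-u_0}_{L^\infty(\Omega)}\le C\e r$. On the other hand, \eqref{recip} gives
\[
u_\e^\beta(y)-u_0^\beta(y)=\int_D\big(G_\e^\beta(z,y)-G_0^\beta(z,y)\big)\cdot F(z)\,dz .
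\]
Taking the supremum over $F$, we obtain
\begin{equation}\label{avg}
\fint_D|G_\e^\beta(z,y)-G_0^\beta(z,y)|\,dz\le C\e r^{1-d}.
\end{equation}

Step 2: The pointwise estimate. Now apply Lemma \ref{residual} to the pairs $(G_\e^\beta,\Pi_\e^\beta)(\cdot,y)$ and $(G_0^\beta,\Pi_0^\beta)(\cdot,y)$, with $\Sigma=\partial\Omega\cup\{y\}$ and an exponent below $d/(d-1)$. Let $w$ and $h$ be the resulting functions. By \eqref{green} and \eqref{W2q}, $v_0=G_0^\beta(\cdot,y)$ satisfies
\[
\norm{\nabla v_0}_{L^\infty(D)}\le Cr^{1-d},\qquad\norm{\nabla^2v_0}_{L^q(D)}\le Cr^{1-d}\,r^{d/q-1}\quad(1<q<\infty).
\]
This has two consequences. First, $w$ differs from $G_\e^\beta(\cdot,y)-G_0^\beta(\cdot,y)$ by at most $C\e r^{1-d}$ in $D$. Second, by Lemma \ref{sup}, the velocity $w_1$ generated by $h\one_D$ satisfies $\norm{w_1}_{L^\infty(\Omega)}\le C\e r^{1-d}$.

The difference $w-w_1$ lies in $H^1(D)$, with pressure in $L^2(D)$, and is generated by data that vanish in $D$. It is therefore a homogeneous solution in $D$. By \eqref{mv2} and \eqref{avg},
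\[
|w(x)|\le C\fint_D|w|+C\norm{w_1}_{L^\infty(\Omega)}\le C\e r^{1-d}.
\]
This proves \eqref{mainG}.\qed

\section{Asymptotic Expansions of $\nabla_xG_\e$ and $\Pi_\e$}

In this section $\Omega$ is $C^{2,\eta}$, and $\Lambda_\e$ has mean zero unless stated otherwise. Suppose that, in Lemma \ref{residual}, $H(z)\to0$ as $z\to x$ and $(\nabla w,\tau)$ is continuous at $x$. Since $\Omega$ is bounded, that lemma and Theorem \ref{kernel} (i) give
\begin{equation}\label{key}
|\nabla w(x)|+|\tau(x)|\le C\int_\Omega\frac{H(z)}{|x-z|^d}\,dz .
\end{equation}

\subsection{Normalization of the Pressure Corrector}
The next lemma serves only to pass from one normalization of $\Lambda_\e$ to the other.

\begin{lemma}\label{norm}
For $x_0\in\Omega$ we have $|\Lambda_\e(x_0)-\pi(x_0/\e)|\le C\e$, where $C$ also depends on a lower bound for $\delta(x_0)$.
\end{lemma}

\begin{proof}
If $4\e\ge\delta(x_0)$, it suffices to bound $\Lambda_\e(x_0)$ by a constant. This follows from \eqref{mv1} in $B_{\delta(x_0)}(x_0)$ and the energy estimate for \eqref{dircor}. If $4\e<\delta(x_0)$, apply Lemma \ref{residual} to $(\Phi_{\e,j}^\gamma,\Lambda_{\e,j}^\gamma)$ and $(P_j^\gamma,0)$, with $\Sigma=\partial\Omega$. Then $H=\one_S$ vanishes in $B_{\delta(x_0)/2}(x_0)$, and $\tau=\Lambda_{\e,j}^\gamma-(\pi_j^\gamma)^\e$ there. By \eqref{key} and \eqref{layer}, $|\tau(x_0)|\le C\e/\delta(x_0)$.
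\end{proof}

\subsection{Proof of Theorem \ref{main} (ii)}
Fix $x$, $y$ and $\beta$, and put $r=|x-y|/4$.

Step 1: Freezing the slope. With the constants $M_j^\gamma=\partial_{x_j}G_0^{\gamma\beta}(x,y)$, define
\begin{align*}
v_\e&=G_\e^\beta(\cdot,y)-M_j^\gamma\Phi_{\e,j}^\gamma,&p_\e&=\Pi_\e^\beta(\cdot,y)-M_j^\gamma\Lambda_{\e,j}^\gamma,\\
v_0&=G_0^\beta(\cdot,y)-M_j^\gamma P_j^\gamma,&p_0&=\Pi_0^\beta(\cdot,y).
\end{align*}
By \eqref{dircor}, both pairs have force $\delta_ye^\beta$, and they have the same divergence and boundary values. Apply Lemma \ref{residual} with $\Sigma=\partial\Omega\cup\{x,y\}$ and $1<q<d/(d-1)$.

Near $x$ we have $\theta=0$. Hence $(\nabla w,\tau)=(\nabla v_\e-\nabla v_0,\,p_\e-p_0)$ is continuous there, and $H=|\nabla v_0|$. Since $\nabla v_0(x)=0$, estimate \eqref{key} applies. Moreover, $\nabla w(x)=\nabla v_\e(x)$ and $\tau(x)=p_\e(x)-p_0(x)$ are exactly the expressions in \eqref{mainDG} and \eqref{mainPi}. It remains to estimate the integral in \eqref{key}.

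Step 2: Bounds for $v_0$. By \eqref{green} and \eqref{C2},
\begin{gather*}
|\nabla v_0(z)|\le C|z-y|^{1-d}+Cr^{1-d},\qquad|\nabla^2v_0(z)|\le C|z-y|^{-d}\qquad(z\ne y),\\
|\nabla v_0(z)|=|\nabla v_0(z)-\nabla v_0(x)|\le Cr^{-d}|z-x|\qquad(z\in D_r(x)).
\end{gather*}
Let $\rho=\rho(z)=\min\{|z-x|,|z-y|\}$. The quantity $|\nabla v_0|+\rho|\nabla^2v_0|$ is then at most $C\rho r^{-d}$ in $D_r(x)$, at most $C\rho^{1-d}$ in $D_r(y)$, and at most $Cr^{1-d}$ elsewhere. In all three regions,
\begin{equation}\label{weight}
\frac{|\nabla v_0(z)|+\rho|\nabla^2v_0(z)|}{|x-z|^d}\le\frac{Cr^{1-d}}{\rho^{d-1}(r+\rho)} .
\end{equation}

Step 3: The dyadic sum. Since $\dist(z,\Sigma)\le\rho$,
\[
H\le\big(|\nabla v_0|+\rho|\nabla^2v_0|\big)\Big(\one_S+\frac\e\rho\,\one_{\{\rho>\e\}}\Big).
\]
The set $\{t\le\rho<2t\}$ lies in two balls of radius $2t$. By \eqref{layer}, the integral of the last factor over this set is at most $Ct^{d-1}\min\{t,\e\}$. Using \eqref{weight} and summing over $t=2^n\e$, $n\in\mathbb Z$, we obtain
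\[
\int_\Omega\frac{H(z)}{|x-z|^d}\,dz\le Cr^{1-d}\sum_t\frac{\min\{t,\e\}}{r+t}\le\frac{C\e}{r^d}\ln\Big(2+\frac r\e\Big).
\]
Indeed, the terms with $t\le\e$ add up to at most $2\e/r$, and so do those with $t>r$. There are at most $C\ln(2+r/\e)$ other terms, each at most $\e/r$. This proves \eqref{mainDG}, and \eqref{mainPi} for $\Lambda_\e$ of mean zero.

Finally, by Lemma \ref{norm}, the normalization $\Lambda_\e(x_0)=\pi(x_0/\e)$ shifts $\Lambda_\e$ by a constant of size at most $C\e$. By \eqref{green}, the left side of \eqref{mainPi} changes by at most $C\e|x-y|^{1-d}$. Since $\Omega$ is bounded, this is at most $C\e|x-y|^{-d}$, and the proof is complete.\qed

\end{document}
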